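\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\reals}{\mathbb R}
\newcommand{\call}{{\cal L}}
\newcommand{\E}{{\cal E}^1(M)}
\newcommand{\G}{{\cal G}}
\newcommand{\lag}{\langle}
\newcommand{\rg}{\rangle}
\def\qed{\hfill\rule{2.3mm}{2.3mm}\medskip}

\begin{document}

\title{\bf Rigidity of Conformal Changes of Dirac Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wade deformed a Dirac structure of $\E$ by a function and a vector field, and gave sufficient conditions for the result to be integrable. We find the necessary and sufficient condition. We then show that, in dimension at least three, conformal changes and gauge transformations generate all smooth pointwise operations on Dirac structures, apart from degenerate ones. Neither linearity nor invertibility is assumed. This rigidity fails for invertible operations of second order.
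\end{abstract}

\section{Introduction}

In this paper, we determine how far the conformal change of a Dirac structure can be generalized. We work with the Dirac structures of the bundle $\E=(TM\times\reals)\oplus(T^*M\times\reals)$, also called {\sl Dirac--Jacobi structures}. They were introduced by A.~Wade in~\cite{W} and include both Jacobi structures and the Dirac structures of~\cite{C}. Such a structure $L$, a nowhere vanishing function $a$ and a vector field $Y$ determine the maximal isotropic sub-bundle
$$L^{a,Y}=\{(aX+fY,\ a\varphi-\alpha(Y))+(\alpha,f)\ |\ (X,\varphi)+(\alpha,f)\in L\}.$$
The main theorem of~\cite[Section 6]{W} says that $L^{a,Y}$ is a Dirac structure under two hypotheses: $L$ has a section of the form $(Y,\theta)+(da,0)$, and $L$ is locally spanned by sections of the form $(X,\varphi)+(df,f)$. For Jacobi structures, one recovers the usual conformal change (see~\cite{DLM}).

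Iglesias and Wade~\cite{IW} attach to every nowhere vanishing $a$ an automorphism $C_a$ of $\E$ which preserves Dirac structures. In Vitagliano's approach~\cite{Vi}, it is a change of trivialization of a line bundle. The first hypothesis above implies $L^{a,Y}=C_a^{-1}L$, so the second one is superfluous; we regard this as known. Dirac structures are also preserved by gauge transformations~\cite{NP} and by diffeomorphisms. Chen, Liu and Sheng~\cite[Section 4]{CLS} proved that these three kinds of maps generate all the linear automorphisms which respect the bracket, the pairing and the anchor. Two questions remain. Is the first hypothesis needed? And is there any other way, possibly nonlinear or non-invertible, of turning each Dirac structure into a new one?

Our aim is to answer both questions. Integrability problems related to the first one were treated by Vaisman~\cite{Va}, who prolongs Dirac--Jacobi structures along vector fields, and by Frejlich and Mart\'{\i}nez Torres~\cite{FM}, who study products of ordinary Dirac structures. For the second one, the closest result we know is that of~\cite{CLS}. Our local arguments follow the classical method of integral elements (see~\cite{BCG}), in the spirit of the Lie--B\"acklund theorem. Invertibility is removed by a global argument on the Grassmannian of maximal isotropic subspaces.

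The paper is arranged as follows. Section 2 fixes the notation.

In Section 3, we characterize all the triples $(L,a,Y)$ for which $L^{a,Y}$ is a Dirac structure (Theorem~\ref{criterion}). A pointwise form of the first hypothesis turns out to be necessary wherever the canonical 2-form of $L$ has rank at least 4. It is not necessary in rank 2.

Section 4 describes the integrability condition as a differential equation on the Grassmann bundle.

Section 5 contains the rigidity results, for $\dim M\geq3$. On each component of the Grassmann bundle, a pointwise transformation is a conformal change followed by a gauge transformation, unless over each point it is constant or only produces leaves of dimension at most 2 (Theorem~\ref{global}). For local diffeomorphisms, rigidity holds on any open set, and the fibres need not be assumed preserved (Theorem~\ref{liouville}). In particular, conformal changes are the only invertible pointwise transformations of Jacobi structures.

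In Section 6, we give examples showing that these statements are sharp. We also disprove their extension to invertible differential operators (Theorem~\ref{exotic}).

\section{Dirac Structures - Conformal Changes}

All objects are smooth, and $n=\dim M$. Put $D=TM\times\reals$ and $J=T^*M\times\reals=D^*$. Elements of $\E=D\oplus J$ are written $e=(X,\varphi)+(\alpha,f)$, and $\rho(e)=X$. A covector $\xi$ is identified with $(0,0)+(\xi,0)$. We set
$$b(e_1,e_2)=\alpha_1(X_2)+f_1\varphi_2,\qquad \lag e_1,e_2\rg=b(e_1,e_2)+b(e_2,e_1).$$
For sections with $\lag e_1,e_2\rg=0$, the bracket of~\cite{W} reads
\begin{equation}\label{bracket}
\begin{split}
[e_1,e_2]={}&\big([X_1,X_2],\ X_1\cdot\varphi_2-X_2\cdot\varphi_1\big)\\
&+\big(\call_{X_1}\alpha_2-i_{X_2}d\alpha_1+f_2d\varphi_1+\varphi_2df_1+\varphi_1\alpha_2-\varphi_2\alpha_1,\\
&\qquad X_1\cdot f_2-X_2\cdot f_1+\alpha_1(X_2)+\varphi_1f_2\big).
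\end{split}
\end{equation}

\begin{dfn}{\rm
A {\sl Dirac structure} is a maximal isotropic sub-bundle of $\E$, possibly over an open subset of $M$, whose sections are closed under (\ref{bracket}).}
\end{dfn}

Let $L$ be a maximal isotropic sub-bundle. We regard the components $\varphi$, $f$ as linear forms on $L$, and $b$ as a 2-form on $L$. Then $L$ is a Dirac structure if and only if $\Upsilon_L(e_1,e_2,e_3)=\lag[e_1,e_2],e_3\rg$ vanishes on its sections. In a chart, let $\partial$ be the componentwise derivative. Formula (\ref{bracket}) becomes
$$[e_1,e_2]=\partial_{X_1}e_2-\partial_{X_2}e_1+(0,0)+\big(\lag\partial e_1,e_2\rg+\varphi_1\alpha_2-\varphi_2\alpha_1,\ \alpha_1(X_2)+\varphi_1f_2\big).$$
Pairing with $e_3$, we get
\begin{equation}\label{tensor}
\Upsilon_L(e_1,e_2,e_3)=\sum_{\rm cyclic}\lag\partial_{X_1}e_2,e_3\rg+(\varphi\wedge b)(e_1,e_2,e_3).
\end{equation}
So $\Upsilon_L$ is a 3-form on $L$, whose value at $x$ depends only on the 1-jet of $L$ at $x$.

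\begin{ex}{\bf Conformal changes and gauge transformations.}\par
{\rm For a nowhere vanishing function $a$ and a 1-form $\beta$, put
\begin{align*}
C_a(e)&=\big(X,\ \varphi-(X\cdot a)/a\big)+(a\alpha+f\,da,\ af),\\
\tau_\beta(e)&=(X,\varphi)+\big(\alpha+i_Xd\beta+\varphi\beta,\ f-\beta(X)\big).
\end{align*}
These maps send Dirac structures to Dirac structures (\cite{IW}, \cite{NP}). So does the natural lift $h_*$ of a diffeomorphism $h$.}
\end{ex}

\begin{ex}\label{jacobi}{\bf Jacobi structures.}\par
{\rm The maximal isotropic sub-bundles transverse to $D$ are the graphs
$$L_{(\pi,E)}=\{(\pi\alpha+fE,\ -\alpha(E))+(\alpha,f)\},$$
where $\pi$ is a bivector field and $E$ is a vector field. Such a graph is a Dirac structure exactly when $(\pi,E)$ is a Jacobi structure~\cite{W}. The map $C_a^{-1}=C_{1/a}$ changes $(\pi,E)$ into $(a\pi,aE+\pi(da))$, while $L_{(\pi,E)}^{a,Y}$ is the graph of $(a\pi,aE+Y)$.}
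\end{ex}

\section{The Integrability of $L^{a,Y}$}

Fix a Dirac structure $L$, a nowhere vanishing function $a$ and a vector field $Y$. We define two linear forms and a 2-form on $L$ by
$$y(e)=\alpha(Y),\qquad \kappa(e)=X\cdot a+\alpha(Y),\qquad S(e_1,e_2)=\lag\call_Ye_1,e_2\rg,$$
where $\call_Y$ acts on each of the four components. The form $S$ is tensorial and skew symmetric because $L$ is isotropic. Consider the following condition at a point $x$:
\begin{equation}
(Y_x,\theta)+(d_xa,0)\in L_x\quad\mbox{for some }\theta\in\reals.\tag{$W_x$}
\end{equation}
By maximal isotropy, it means that $\kappa=-\theta f$ on $L_x$.

\begin{thm}\label{criterion}
{\sl The sub-bundle $L^{a,Y}$ is a Dirac structure if and only if
\begin{equation}\label{crit}
\kappa\wedge b=f\wedge\Big(S+\varphi\wedge y-\frac{Y\cdot a}{a}\,b\Big)\quad\mbox{on }L.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $(W_x)$ holds for all $x$, then $L^{a,Y}$ is the Dirac structure $C_a^{-1}L$.
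\item[(ii)] If $L^{a,Y}$ is a Dirac structure, then at every point $x$ where $b\wedge b\neq0$ on $L_x$, Condition $(W_x)$ holds and $L^{a,Y}_x=C_a^{-1}L_x$.
\end{itemize}}
\end{thm}

The proof rests on a formula for the tensor of $L^{a,Y}$. Write $L^{a,Y}=TL$, where $Te=(aX+fY,\,a\varphi-\alpha(Y))+(\alpha,f)$.

\begin{lemma}\label{formula}
{\sl We have $\ T^*\Upsilon_{TL}=-a\,\kappa\wedge b+f\wedge\big(aS+a\,\varphi\wedge y-(Y\cdot a)\,b\big)$.}
\end{lemma}

\noindent{\sl Proof:} The definitions give
$$\lag Te_1,Te_2\rg=a\lag e_1,e_2\rg,\qquad T^*\varphi=a\varphi-y,\qquad T^*b=ab+y\wedge f.$$
Hence
\begin{equation}\label{part1}
T^*(\varphi\wedge b)=a^2\varphi\wedge b-a\,y\wedge b+a\,f\wedge\varphi\wedge y.
\end{equation}
In a chart, for sections of $L$ and any vector $Z$, we have
\begin{align*}
\lag\partial_ZTe_2,Te_3\rg&=a\lag\partial_Ze_2,e_3\rg-(Z\cdot a)\,b(e_2,e_3)+f_2\alpha_3(\partial_ZY)-f_3\alpha_2(\partial_ZY),\\
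S(e_2,e_3)&=\lag\partial_Ye_2,e_3\rg+\alpha_2(\partial_{X_3}Y)-\alpha_3(\partial_{X_2}Y).
\end{align*}
Put $Z=aX_1+f_1Y$ in the first line and sum cyclically. The terms in $\partial_YY$ cancel. By the second line and (\ref{tensor}), the sum is the value on $(e_1,e_2,e_3)$ of
$$a^2(\Upsilon_L-\varphi\wedge b)+a\,f\wedge S-\big(a(\kappa-y)+(Y\cdot a)f\big)\wedge b.$$
We add (\ref{part1}) and use $\Upsilon_L=0$. \qed

\noindent{\sl Proof of Theorem~\ref{criterion}:} The criterion (\ref{crit}) follows from Lemma~\ref{formula}.

Suppose that $s=(Y_x,\theta)+(d_xa,0)$ lies in $L_x$. Then $Y\cdot a=0$ and $\kappa=-\theta f$ at $x$. These relations give $C_aTe=ae+fs$ for $e\in L_x$. Hence $(W_x)$ implies $L_x^{a,Y}=C_a^{-1}L_x$, and (i) follows.

For (ii), assume (\ref{crit}) and restrict to the open set where $b\wedge b\neq0$. Recall that a 2-form with non-zero square has non-zero wedge product with every non-zero linear form. At a point where $f=0$, we have $\kappa\wedge b=0$, so $\kappa=0$ and $(W_x)$ holds. It remains to prove $\kappa\wedge f=0$ on the open set where $f\neq0$, and it suffices to do so on a dense subset. From (\ref{crit}) we get
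\begin{equation}\label{fkb}
f\wedge\kappa\wedge b=0.
\end{equation}
Where $f\wedge b\wedge b\neq0$, the restriction of $b$ to $\ker f$ has non-zero square, so (\ref{fkb}) shows that $\kappa$ vanishes on $\ker f$. We may therefore work on an open set where $f\wedge b\wedge b=0$ and where the projection of $L$ to $D$ has constant rank.

Any $w\in L\cap J$ satisfies $i_wb=0$. Contracting $f\wedge b\wedge b=0$ with $w$ gives $f(w)=0$. Now $L\cap J$ is the annihilator of the projection of $L$ to $D$, so this projection contains $(0,1)$. Thus $L$ has a local section $u=(0,1)+(\vartheta,0)$, the last component being zero by isotropy. We have $i_ub=-f$. Contract (\ref{fkb}) with $u$, and with $w\in L\cap J$. Since $f\wedge b\neq0$, we obtain
$$\vartheta(Y)=\kappa(u)=0,\qquad \kappa|_{L\cap J}=0.$$
By (\ref{bracket}), for any section $e$ of $L$,
$$[u,e]=(0,0)+\big(\alpha-i_Xd\vartheta-\varphi\vartheta,\ \vartheta(X)+f\big).$$
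This lies in $L\cap J$. Applying $\kappa$, we find $\alpha(Y)=d\vartheta(X,Y)$.

On the other hand, contracting (\ref{crit}) with $u$ gives $f\wedge(\kappa-y-i_uS)=0$. For $e\in\ker f$, this says that
$$X\cdot a=S(u,e)=(\call_Y\vartheta)(X)=d\vartheta(Y,X).$$
Adding the two identities, we get $\kappa(e)=0$ for all $e\in\ker f$. \qed

\begin{rmk}{\rm
For a Jacobi structure, $b\wedge b\neq0$ exactly on the leaves of dimension at least 3. The rank condition cannot be dropped from (ii). Take $\pi=\partial_1\wedge\partial_2$ and $E=0$ on $\reals^n$, with $a=1$ and $Y=\partial_1$. Then $b$ has rank 2, and $L^{a,Y}$ is the graph of the Jacobi structure $(\pi,\partial_1)$. But $(W_x)$ fails everywhere, and $(\pi,\partial_1)$ is not a conformal change of $(\pi,0)$.}
\end{rmk}

\section{The Bundle of Maximal Isotropic Subspaces}

Let $\G\rightarrow M$ be the bundle whose fibre $\G_x$ consists of the maximal isotropic subspaces of $\E_x$. It is the disjoint union of two bundles $\G^+$ and $\G^-$ with compact connected fibres, according to whether $\dim(l\cap J)$ is even or odd. Dirac structures are local sections of $\G$. When $x$ is fixed, we write $V=T_x^*M$.

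\begin{dfn}{\rm
The {\sl rank} of $l\in\G_x$ is $\dim\rho(l)=n-\dim(l\cap V)$. We say that $l$ is {\sl transitive} if it has rank $n$.}
\end{dfn}

For a Dirac structure $L$, the rank of $L_x$ is the dimension of the characteristic leaf through $x$ (see~\cite{IM}).

\subsection{Affine Charts}

We identify $T_l\G_x$ with $\Lambda^2l^*$: the velocity of a curve $l_t$ is the form $\lag\dot e_1,e_2\rg$, where $e_i(t)\in l_t$. For $K\in\G_x$, the set $\G_K$ of elements transverse to $K$ is open and dense in one component of $\G_x$. It is an affine space over $\Lambda^2K$, with
\begin{equation}\label{affine}
l+\xi\wedge u=\{e+\lag\xi,e\rg u-\lag u,e\rg\xi\ |\ e\in l\},\qquad \xi,u\in K.
\end{equation}
The resulting identification of $T_l\G_x$ with $\Lambda^2K$ is induced by the pairing $K\cong l^*$.

An isotropic subspace $W$ with $W\cap l=0$ is contained in a maximal isotropic complement of $l$. Indeed, if $K$ is any such complement, then $W$ is the graph of a skew symmetric map from a subspace of $K$ to $l=K^*$, and this map has a skew symmetric extension to $K$.

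Let $J'$ be spanned by $V$ and $(0,1)+(0,0)$. If $l$ is transitive, the kernel of $\rho|_l$ is an isotropic line not contained in $V$, so it lies in exactly one of $J$, $J'$. Hence the transitive elements of $\G_x^+$ form $\G_J$, and those of $\G_x^-$ form $\G_{J'}$. They are parametrized bijectively by the pairs $(p,\omega)\in V\oplus\Lambda^2V$:
\begin{align*}
l^+(p,\omega)&=\{(X,\varphi)+(i_X\omega+\varphi p,\,-p(X))\ |\ X\in T_xM,\ \varphi\in\reals\},\\
l^-(p,\omega)&=\{(X,-p(X))+(i_X\omega+fp,\,f)\ |\ X\in T_xM,\ f\in\reals\}.
\end{align*}
Both families appear in~\cite[Section 4]{W}. Direct substitution gives
\begin{equation}\label{action}
\begin{split}
\tau_\beta C_a\,l^+(p,\omega)&=l^+\big(ap+\beta,\ a\omega+da\wedge p+d\beta\big),\\
\tau_\beta C_a\,l^-(p,\omega)&=l^-\big(p+da/a,\ a\omega+d\beta-(p+da/a)\wedge\beta\big).
\end{split}
\end{equation}
A map of $\G_x^\pm$ induced by some $\tau_\beta C_a$ will be called {\sl standard}. It is an analytic diffeomorphism which preserves the rank. For $n\geq2$, it determines $a(x)$ and $\beta_x$, by (\ref{action}).

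\subsection{Integral Planes}

An $n$-plane $P\subset T_l\G$ transverse to the fibre is the 1-jet at $x$ of a section $L$. We call $P$ {\sl integral} if $\Upsilon_L$ vanishes at $x$. For $\xi\in V$ and $\sigma\in T_l\G_x$, put
$$P+\xi\otimes\sigma=\{w+\xi(w)\sigma\ |\ w\in P\},$$
where $P$ is identified with $T_xM$. By (\ref{tensor}), this modification adds $(\xi\circ\rho|_l)\wedge\sigma$ to $\Upsilon_L(x)$.

\begin{lemma}\label{jets}
{\sl The 1-jet at $x$ of a section $l^\pm(p,\omega)$ is integral if and only if, at $x$,
\begin{equation}\label{pde}
dp=\omega,\ \ d\omega=0\quad\mbox{for }l^+;\qquad dp=0,\ \ d\omega=p\wedge\omega\quad\mbox{for }l^-.
\end{equation}
At every transitive $l$ there are integral planes, and each of them is tangent to a Dirac structure.}
\end{lemma}

\noindent{\sl Proof:} In the above parametrizations, let $e_X$ be the section given by a constant vector $X$ and the scalar 0, and let $e_0$ be given by the vector 0 and the scalar 1. By (\ref{tensor}), $\Upsilon(e_X,e_{X'},e_0)$ and $\Upsilon(e_X,e_{X'},e_{X''})$ are the values of $\omega-dp$ and $d\omega$ for $l^+$. They are the values of $-dp$ and $d\omega-p\wedge\omega$ for $l^-$. This gives (\ref{pde}), which can be met for any values of $p$ and $\omega$ at $x$.

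Assume (\ref{pde}) at $x$. If the differential of a form vanishes at $x$, its Taylor polynomial of degree one is closed. For $l^+$, choose a primitive $p_1$ of the Taylor polynomial of $\omega$, and add to it the Taylor polynomial of $p-p_1$. The sum $p_2$ gives the Dirac structure $l^+(p_2,dp_2)$. For $l^-$, write the Taylor polynomial of $p$ as $dk$, and let $\omega_1$ be that of $e^{-k}\omega$. Then $l^-(dk,e^k\omega_1)$ is a Dirac structure. In both cases the 1-jet at $x$ is unchanged. \qed

Let $l$ be transitive, $P$ integral and $\xi\neq0$. By (\ref{pde}), the plane $P+\xi\otimes\sigma$ is integral if and only if $\sigma$ belongs to the subspace given in the coordinates $(p,\omega)$ by
$$N_\xi=\{(t\xi,\ \xi\wedge\zeta)\ |\ t\in\reals,\ \zeta\in V\}.$$
For independent $\xi$ and $\zeta$, we have $N_\xi\cap N_\zeta=\reals(0,\xi\wedge\zeta)$.

\section{Pointwise Transformations of Dirac Structures}

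Throughout this section, $n\geq3$.

\begin{dfn}{\rm
Let $U$ be open in $\G$. A {\sl pointwise transformation} on $U$ is a smooth map $\Phi:U\rightarrow\G$ covering the identity of $M$, such that $\Phi\circ L$ is a Dirac structure whenever $L$ is a Dirac structure with values in $U$. Its restriction to $U_x=U\cap\G_x$ is denoted by $\Phi_x$.}
\end{dfn}

The two bundles $\G^\pm$ can be transformed independently, so we treat one at a time. Here is our main result.

\begin{thm}\label{global}
{\sl Let $M$ be connected, of dimension $n\geq3$, and let $\Phi$ be a pointwise transformation on $\G^\epsilon$, where $\epsilon=\pm$. Then exactly one of the following holds:
\begin{itemize}
\item[(a)] $\Phi=\tau_\beta C_a$, for a unique nowhere vanishing function $a$ and a unique 1-form $\beta$ on $M$;
\item[(b)] for every $x\in M$, the map $\Phi_x$ is constant or takes only values of rank at most $2$.
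\end{itemize}}
\end{thm}

In particular, (a) holds as soon as one map $\Phi_x$ is injective, by invariance of domain. To prove the theorem, we first study $\Phi$ near a point where it is invertible. We need some linear algebra.

\begin{lemma}\label{linear}
{\sl Let $\iota:V\rightarrow Z$ be a linear map of rank at least $3$. If $k:V\rightarrow\Lambda^2Z$ is linear and $\iota(\xi)\wedge k(\xi)=0$ for all $\xi$, then $k(\xi)=\iota(\xi)\wedge w$ for a unique $w\in Z$.}
\end{lemma}

\noindent{\sl Proof:} By polarization, $\iota(\xi)\wedge k(\eta)+\iota(\eta)\wedge k(\xi)=0$. If $\iota(\eta)=0$, then $k(\eta)$ is divisible by three independent vectors, so it is zero. We may thus assume $V\subset Z$. Extend a basis $(\xi_i)$ of $V$ to a basis of $Z$, and write $k(\xi_i)=\xi_i\wedge w_i$. Then $\xi_i\wedge\xi_j\wedge(w_i-w_j)=0$. So the $m$-th coordinate of $w_i$ is the same for all $i\neq m$; take it as the $m$-th coordinate of $w$. We get $w-w_i\in\reals\xi_i$, as required. Uniqueness is clear. \qed

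\begin{prop}\label{local}
{\sl Let $\Phi$ be a pointwise transformation on $U$, and let $l\in U_x$. Assume that $l$ and $\Phi(l)$ are transitive and that $d\Phi_x$ is invertible at $l$. Then $\Phi=\tau_\beta C_a$ near $l$ in $\G$, for some $a$, $\beta$ defined near $x$. Furthermore, $\Phi_x$ agrees with this standard map on every connected open set $Z\subset U_x$ of transitive elements which contains $l$.}
\end{prop}

\noindent{\sl Proof:} Near $l$, write $\Phi$ as $(x,p,\omega)\mapsto(x,p',\omega')$, and let $\delta$ denote differentiation along the fibres. By Lemma~\ref{jets}, $\Phi$ sends integral planes to integral planes. Hence $\delta\Phi$ maps each $N_\xi$ into itself.

It follows that every $(0,\xi\wedge\zeta)\ne0$ is an eigenvector of $\delta\Phi$. The eigenvalue is constant on each space $\xi\wedge V$, and any two of these spaces meet non-trivially. So $\delta\Phi(0,\sigma)=(0,a\sigma)$ for a scalar $a$. Similarly, using Lemma~\ref{linear}, $\delta\Phi(\xi,0)=(c\xi,\lambda\wedge\xi)$ for a scalar $c$ and a covector $\lambda$. Thus
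$$\delta p_i'=c\,\delta p_i,\qquad \delta\omega'_{ij}=a\,\delta\omega_{ij}+\lambda_i\,\delta p_j-\lambda_j\,\delta p_i,$$
where $a$, $c$, $\lambda_i$ are smooth functions near $l$ and $ac\neq0$.

Differentiate again. The relations $\delta c\wedge\delta p_i=0$ give $\delta c=0$. We also have
$$\delta a\wedge\delta\omega_{ij}+\delta\lambda_i\wedge\delta p_j-\delta\lambda_j\wedge\delta p_i=0.$$
So $\delta a$ lies in the span of $\delta\omega_{ij},\delta p_i,\delta p_j$ for all $i\neq j$. As $n\geq3$, we get $\delta a=0$. Then $\delta\lambda_i$ lies in the span of $\delta p_i,\delta p_j$ for all $j\neq i$, so $\delta\lambda_i=k_i\delta p_i$. The relation now says $k_i+k_j=0$ for $i\neq j$, whence all $k_i$ vanish. Therefore
$$p'=cp+\mu,\qquad \omega'=a\omega+\lambda\wedge p+\gamma,$$
where $a,c,\mu,\lambda,\gamma$ are functions and forms on $M$.

Every element near $l$ lies on a Dirac structure. So (\ref{pde}) for $(p,\omega)$ and $(p',\omega')$ yields polynomial identities in $(p,\omega)$. We have $dp'=c\,dp+dc\wedge p+d\mu$. If $\Phi$ went from $\G^+$ to $\G^-$, the terms in $\omega$ would give $c=0$. If it went from $\G^-$ to $\G^+$, they would give $a=0$. Both are excluded.

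From $\G^+$ to $\G^+$, the identity $dp'=\omega'$ gives $c=a$, $\lambda=da$ and $\gamma=d\mu$. By (\ref{action}), $\Phi=\tau_\mu C_a$.

From $\G^-$ to $\G^-$, the identity $d\omega'=p'\wedge\omega'$ reads
$$da\wedge\omega+a\,p\wedge\omega+d\lambda\wedge p+d\gamma=(cp+\mu)\wedge(a\omega+\lambda\wedge p+\gamma).$$
Compare the terms in $p\wedge\omega$, in $\omega$ and in $p$. They give $c=1$, $\mu=da/a$ and $\gamma=d\lambda-\mu\wedge\lambda$. By (\ref{action}), $\Phi=\tau_\lambda C_a$.

Finally, let $g$ be the standard map so obtained at $x$, and let $Z_0$ be the interior of $\{\Phi_x=g\}$ in $Z$. At a point $m\in Z$ of the closure of $Z_0$, the maps $\Phi_x$ and $g$ have the same 1-jet. The first part then applies at $m$, so $\Phi_x$ is analytic near $m$, and $m\in Z_0$. Hence $Z_0=Z$. \qed

The next lemma replaces the assumption of invertibility. It uses the fact that $\Phi$ is defined on a whole component of the fibre.

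\begin{lemma}\label{dichotomy}
{\sl Let $\Phi$ be a pointwise transformation on $\G^\epsilon$ and put $F=\Phi_x$. Assume that $l\in\G_x^\epsilon$ is transitive and that $l'=F(l)$ has rank at least $3$. Then either $dF_l=0$, or $l'$ is transitive and $dF_l$ is invertible.}
\end{lemma}

\noindent{\sl Proof:} Let $K$ be the one of $J$, $J'$ which is transverse to $l$. It contains $V$ as a hyperplane, so $V\wedge K=\Lambda^2K$. Take $m\in\G_K$, $\xi\in V$ and $u\in K$. If $P$ is an integral plane at $m$, so is $P+\xi\otimes(\xi\wedge u)$. Their images are integral by Lemma~\ref{jets}. Hence
\begin{equation}\label{symbol}
(\xi\circ\rho|_{F(m)})\wedge dF_m(\xi\wedge u)=0.
\end{equation}
Put $\xi'=\xi\circ\rho|_{l'}$. By Lemma~\ref{linear}, there is a linear map $A:K\rightarrow(l')^*$ such that
$$dF_l(\xi\wedge u)=\xi'\wedge A(u)\qquad\forall\,\xi\in V,\ u\in K.$$

Suppose first that $A$ is bijective, and let $V'=\{\xi'\ |\ \xi\in V\}$. Since $\xi'\wedge A(\xi)=0$, we have $A(\xi)\in V'$ whenever $\xi'\neq0$. Hence $A(V)\subset V'$ and $\dim V'=n$. Thus $l'$ is transitive, and the image of $dF_l$ is $V'\wedge(l')^*=\Lambda^2(l')^*$. So $dF_l$ is invertible.

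Suppose now that $A(u_0)=0$ with $u_0\neq0$. Fix $\xi\in V$ outside $l'\cup\reals u_0$. Such covectors span $V$, so it suffices to prove that $dF_l$ vanishes on $\xi\wedge K$. Choose a complement $W$ of $V\cap l'$ in $V$ containing $\xi$, and a maximal isotropic complement $K'$ of $l'$ containing $W$. Note that $\dim W\geq3$. We claim that, in the affine spaces $\G_K$ and $\G_{K'}$,
\begin{equation}\label{line}
F(l+\xi\wedge u)=l'+dF_l(\xi\wedge u)\qquad\forall\,u\in K.
\end{equation}

On the open set $O=\G_K\cap F^{-1}(\G_{K'})$, Equation (\ref{symbol}) gives $\eta\wedge dF(\eta\wedge u)=0$ in $\Lambda^3K'$, for $\eta\in W$. Fix $u$ and a point of $O$, and let $q(\eta,\zeta)$ be the second derivative of $F$ there in the directions $\eta\wedge u$ and $\zeta\wedge u$. Differentiating, we find $\eta\wedge q(\eta,\zeta)=0$ for $\eta,\zeta\in W$. Since $q$ is symmetric, $q(\eta,\zeta)\in\reals\,\eta\wedge\zeta$ when $\eta$ and $\zeta$ are independent. Therefore
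$$q(\xi,\xi)=q(\xi,\xi+\zeta)-q(\xi,\zeta)\in\reals\,\xi\wedge\zeta\qquad\forall\,\zeta\in W\setminus\reals\xi.$$
As $\dim W\geq3$, this forces $q(\xi,\xi)=0$. So $t\mapsto F(l+t\,\xi\wedge u)$ is affine on the largest interval around 0 on which $l+t\,\xi\wedge u\in O$. This open interval has no finite end, because by continuity such an end would also give a point of $O$. This proves (\ref{line}).

Now put $w_t=u+tu_0$ and $l_t=l+\xi\wedge w_t$, and let $t\rightarrow\infty$. By (\ref{affine}), $l_t$ contains $l\cap\xi^\perp\cap w_t^\perp$, which tends to $l\cap\xi^\perp\cap u_0^\perp$. For $e\in l$, it also contains $t^{-1}(e+\lag\xi,e\rg w_t-\lag w_t,e\rg\xi)$, which tends to $\lag\xi,e\rg u_0-\lag u_0,e\rg\xi$. Counting dimensions, we see that $l_t$ converges to
$$l_\infty=(l\cap\xi^\perp\cap u_0^\perp)\oplus\reals\xi\oplus\reals u_0,$$
which does not depend on $u$. But (\ref{line}) gives $F(l_t)=l'+dF_l(\xi\wedge u)$ for all $t$. By continuity of $F$ at $l_\infty$, the vector $dF_l(\xi\wedge u)$ does not depend on $u$. Hence it is zero. \qed

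\noindent{\sl Proof of Theorem~\ref{global}:} Let $M_0$ be the set of points $x$ over which some $l$ satisfies the hypotheses of Proposition~\ref{local}. It is open. The transitive elements of $\G_x^\epsilon$ form a connected dense open set, so $\Phi_x$ is standard for $x\in M_0$.

Let $x\notin M_0$, and assume that $\Phi_x$ takes a value of rank at least 3. This is an open condition, so $\Phi_x$ takes such a value $l'$ at a transitive element. By Lemma~\ref{dichotomy}, $\Phi_x$ is constant near each transitive element of $\Phi_x^{-1}(l')$. By connectedness and density, $\Phi_x$ is constant. Thus the alternative in (b) holds at every $x\notin M_0$.

The image of $\Phi$ is closed, since the fibres are compact. So it contains $\G_x^\epsilon$ for every $x$ in the closure of $M_0$. As $n\geq3$, this is incompatible with the alternative in (b). Hence $M_0$ is closed, and it is either empty or equal to $M$.

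If $M_0$ is empty, we have (b). If $M_0=M$, Proposition~\ref{local} gives smooth $a$, $\beta$ near any point, with $\Phi=\tau_\beta C_a$ on an open set meeting all nearby fibres. By analyticity, the equality holds on the whole of these fibres. The local pairs $(a,\beta)$ are unique by (\ref{action}), so they glue. \qed

We now allow maps which are only locally defined and which may mix the base with the fibres. A local section of $\G$ is identified with its image.

\begin{thm}\label{liouville}
{\sl Let $n\geq3$, let $U$ be open in $\G$, and let $\Phi:U\rightarrow\G$ be a local diffeomorphism. Assume that whenever $L\subset U$ is a Dirac structure and $\Phi(L)$ is a local section of $\G$, this section is a Dirac structure. Then near each point of $U$ we have $\Phi=h_*\tau_\beta C_a$, where $h$ is a local diffeomorphism of $M$.}
\end{thm}

\begin{lemma}\label{fibres}
{\sl Under these hypotheses, $d\Phi$ preserves the tangent spaces of the fibres.}
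\end{lemma}

\noindent{\sl Proof:} By density, it suffices to consider $l\in U_x$ such that $l$ and $\Phi(l)\in\G_{x'}$ are transitive. Let $m:T_l\G\rightarrow T_{x'}M$ be $d\Phi_l$ followed by the projection. It is onto. Let $R$ be the set of integral planes $P$ at $l$ on which $m$ is an isomorphism $m_P:T_xM\cong P\rightarrow T_{x'}M$. It is open among the integral planes.

We first show that $R$ is not empty. Take an integral $P$ with $\dim m(P)$ maximal, and suppose that $m(v)=0$ with $0\neq v\in P$. The spaces $N_\xi$ with $\xi(v)\neq0$ span $T_l\G_x$. So one of them contains some $\sigma$ with $m(\sigma)\notin m(P)$. Then $m(P+\xi\otimes\sigma)$ contains $m(\sigma)$ and $m(P)$, a contradiction.

For $P\in R$, the plane $P'=d\Phi(P)$ is integral, by Lemma~\ref{jets} and the hypothesis. For $\xi\neq0$, put $\xi_P=\xi\circ m_P^{-1}$. If $\sigma\in N_\xi$ is small, the image of $P+\xi\otimes\sigma$ is an integral plane containing the hyperplane $\xi_P=0$ of $P'$. It is therefore $P'+\xi_P\otimes\sigma'$ with $\sigma'\in N_{\xi_P}$. Hence $d\Phi(N_\xi)\subset P'\oplus N_{\xi_P}$. For independent $\xi$, $\zeta$, we deduce
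\begin{equation}\label{decomp}
d\Phi(0,\xi\wedge\zeta)\in P'\oplus\reals(0,\xi_P\wedge\zeta_P).
\end{equation}

Let $Q$ and $Q'$ be the spaces of vertical vectors with zero $p$-component at $l$ and $\Phi(l)$. By (\ref{decomp}), $d\Phi(P\oplus Q)=P'\oplus Q'$. The intersection of the spaces $P\oplus Q$ for $P\in R$ is $Q$, as one sees from the planes $P+t\xi\otimes(\xi,0)$ with $t$ small. So $d\Phi(Q)$ contains $Q'$, and the two are equal by dimension.

Now (\ref{decomp}) shows that $d\Phi(0,\xi\wedge\zeta)$ is a non-zero multiple of $(0,\xi_P\wedge\zeta_P)$. So the plane spanned by $\xi_P$ and $\zeta_P$ does not depend on $P\in R$. Since $n\geq3$, neither does the line $\reals\xi_P$. Hence the maps $m_P$ are all proportional. For small $\sigma\in N_\xi$, the difference $m_{P+\xi\otimes\sigma}-m_P=\xi\otimes m(\sigma)$ is then a multiple of $m_P$ of rank at most one. Thus $m(\sigma)=0$, and these $\sigma$ span $T_l\G_x$. \qed

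\noindent{\sl Proof of Theorem~\ref{liouville}:} By Lemma~\ref{fibres}, $\Phi$ locally covers a diffeomorphism $h$. Composing with $h_*^{-1}$ and shrinking $U$, we may assume that $\Phi$ is a pointwise transformation and that the sets $U_x$ are connected.

Let $l\in U_x$, and choose a semi-algebraic open neighborhood of $l$ in $U_x$. Its transitive elements form a dense semi-algebraic open subset, which has finitely many connected components $Z_i$ (see~\cite[Section 2.4]{BCR}). Since $\Phi_x$ is an open map, each $Z_i$ contains an element with transitive image. By Proposition~\ref{local}, $\Phi_x$ agrees on $Z_i$ with a standard map $g_i$. If $l$ is in the closure of $Z_i$, then $g_i$ has the same Taylor series at $l$ as $\Phi_x$. These $g_i$ are analytic, so they coincide, and $\Phi_x$ is standard near $l$. By connectedness, $\Phi_x$ is the restriction of a single standard map.

As at the end of the proof of Theorem~\ref{global}, Proposition~\ref{local} and analyticity now give smooth $a$, $\beta$ with $\Phi=\tau_\beta C_a$ on $U$. \qed

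\begin{cor}
{\sl Let $n\geq3$. Let $\Phi$ be a diffeomorphism of the total space of $\Lambda^2TM\oplus TM$ which covers the identity and sends local Jacobi structures to Jacobi structures. Then there is a nowhere vanishing function $a$ on $M$ such that $\Phi(\pi,E)=(a\pi,\ aE+\pi(da))$.}
\end{cor}

\noindent{\sl Proof:} By Example~\ref{jacobi}, $\Phi$ is a pointwise transformation on the set $U$ of elements transverse to $D$. The sets $U_x$ are connected, so the preceding proof gives $\Phi=\tau_\beta C_{1/a}$ on $U$. Hence $\tau_\beta$ preserves $U$. If $\beta_x\neq0$, there is an isotropic vector $e\notin D$ with $\tau_\beta e\in D$. This vector lies in some $l\in U_x$, and then $\tau_\beta l\notin U$. So $\beta=0$. \qed

\section{Further Examples of Transformations}

\subsection{Sharpness of the Rigidity Theorems}

\begin{ex}{\bf Values of rank two.}\par
{\rm Let $M=\reals^n$ and let $\chi$ be any function on $\G$. Send $l$ to the graph of $(\chi(l)\,\partial_1\wedge\partial_2,\ 0)$. Every functional multiple of $\partial_1\wedge\partial_2$ is a Poisson structure, so this is a pointwise transformation. Hence the bound 2 in Theorem~\ref{global} cannot be lowered.}
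\end{ex}

\begin{ex}{\bf Smaller domains.}\par
{\rm By (\ref{pde}), the map $l^+(p,\omega)\mapsto l^-(0,\omega)$ is a pointwise transformation on a dense open subset of $\G^+$. It satisfies neither (a) nor (b). So Theorem~\ref{global} needs the whole of $\G^\epsilon$.}
\end{ex}

\begin{ex}{\bf Surfaces.}\par
{\rm On $\reals^2$, the section $l^-(p,\omega)$ is a Dirac structure as soon as $dp=0$. Any compactly supported diffeomorphism of $\reals^3$ of the form $(p,\omega)\mapsto(p,g(p,\omega))$ thus extends, by the identity, to an invertible pointwise transformation on $\G$. Unless it is the identity, it is not analytic on the fibres. So Theorem~\ref{liouville} fails for $n=2$.}
\end{ex}

\subsection{Transformations of Second Order}

One may ask whether rigidity persists for invertible operations which involve derivatives of $L$. It does not. We use a triangular substitution, which is a familiar source of invertible differential operators. The point is to make it smooth where $L$ ceases to be transitive.

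\begin{thm}\label{exotic}
{\sl Let $n\geq4$. To each Dirac structure $L$ over an open set $O\subset M$, one can attach a positive function $a_L$ on $O$ such that $\Psi(L)=C_{a_L}L$ has the following properties:
\begin{itemize}
\item[(i)] for every $O$, the map $\Psi$ is a bijection of the set of Dirac structures over $O$;
\item[(ii)] $\Psi(L)_x$ and $\Psi^{-1}(L)_x$ depend only on the 2-jet of $L$ at $x$;
\item[(iii)] $\Psi$ is not of the form $h_*\tau_\beta C_a$ with $h$, $\beta$, $a$ independent of $L$.
\end{itemize}}
\end{thm}

\noindent{\sl Proof:} Fix a chart around a point $x_0$. Over this chart, consider the manifold of 1-jets of 2-forms $\sigma$ of Euclidean norm 1 with $\sigma\wedge\sigma\neq0$. Let $\chi$ be a compactly supported function on it, with values in $[0,1]$, equal to 1 near the jet at $x_0$ of a constant form $\sigma_0$. Let $g\not\equiv0$ be a compactly supported function on $\reals$ with $|g'|<1$.

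Let $O_L$ be the open set of points of the chart where $L=l^-(p,\omega)$ with $\omega\wedge\omega\neq0$. There we write $\omega=e^v\sigma$, with $\sigma$ of norm 1. Put
$$a_L=\exp\big(\chi(j^1\sigma)\,g(v)\big)\ \mbox{ on }O_L,\qquad a_L=1\ \mbox{ elsewhere}.$$
To see that $a_L$ is smooth, it suffices to show that
$$\Sigma=\{x\in O_L\ |\ j^1_x\sigma\in{\rm supp}\,\chi,\ v(x)\in{\rm supp}\,g\}$$
is closed in $O$. Let $x_k\in\Sigma$ tend to $x\in O$. Then $x$ is in the chart. Passing to a subsequence, we may assume that $\omega(x_k)$ tends to some $\omega_\infty$ with $\omega_\infty\wedge\omega_\infty\neq0$.

We use pure spinors (see~\cite{Ch}). The bundle $D\oplus J$ acts on the exterior algebra of $J$ by contraction and wedge product, and the elements annihilated by a maximal isotropic sub-bundle form a smooth line bundle. Let $s$ be a nowhere vanishing section near $x$ of the line bundle annihilated by $L$. On $O_L$ we have $s=\psi\wedge e^{-\omega}$, where $\psi$ is a multiple of $(p,1)\in J$. Thus $\psi$ and $-\psi\wedge\omega$ are the components of $s$ of degrees 1 and 3, and they extend smoothly across $x$.

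Since $s(x)=\psi(x)\wedge e^{-\omega_\infty}$, we have $\psi(x)\neq0$, and hence $\psi(x)\wedge\omega_\infty\neq0$. The identity
$$\partial_i(\psi\wedge\omega)=(\partial_iv)\,\psi\wedge\omega+e^v(\partial_i\psi\wedge\sigma+\psi\wedge\partial_i\sigma)$$
now shows that $dv(x_k)$ is bounded. So $p\wedge\omega=d\omega=e^v(dv\wedge\sigma+d\sigma)$ is bounded along $(x_k)$. The wedge product with $\omega_\infty$ is injective on covectors, so a subsequence of $p(x_k)$ has a limit $p_\infty$. Then $L_x=l^-(p_\infty,\omega_\infty)$. Hence $x\in O_L$, and therefore $x\in\Sigma$.

So $\Psi(L)$ is a Dirac structure. By (\ref{action}), $\Psi$ leaves $O_L$ and $\sigma$ unchanged, and replaces $v$ by $v+\chi(j^1\sigma)g(v)$. For $t\in[0,1]$, the map $v\mapsto v+tg(v)$ is a diffeomorphism of $\reals$. Its inverse is $v\mapsto v+\widetilde g(t,v)$, where $\widetilde g$ is smooth and vanishes when $t=0$ or $v\notin{\rm supp}\,g$. The same construction with the factor $\exp\widetilde g(\chi(j^1\sigma),v)$ gives the inverse of $\Psi$. This proves (i) and (ii).

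For constant $v$, the structure $l^-(0,e^v\sigma_0)$ is sent near $x_0$ to $l^-(0,e^{v+g(v)}\sigma_0)$. This is not an affine function of $e^v$, so (iii) follows from (\ref{action}). \qed

\begin{rmk}{\rm
We do not know whether a transformation as in Theorem~\ref{exotic} can depend on the 1-jet of $L$ only.}
\end{rmk}

\begin{thebibliography}{BCG}

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\sl Real Algebraic Geometry}, Springer, 1998.

\bibitem[BCG]{BCG} R. Bryant, S. S. Chern, R. Gardner, H. Goldschmidt and P. Griffiths, {\sl Exterior Differential Systems}, Springer, 1991.

\bibitem[CLS]{CLS} Z. Chen, Z. Liu and Y. Sheng, {\sl $E$-Courant algebroids}, arXiv:0805.4093.

\bibitem[Ch]{Ch} C. Chevalley, {\sl The Algebraic Theory of Spinors}, Columbia University Press, 1954.

\bibitem[C]{C} T. Courant, {\sl Dirac manifolds}, Trans. Amer. Math. Soc. 319 (1990), 631--661.

\bibitem[DLM]{DLM} P. Dazord, A. Lichnerowicz and C.-M. Marle, {\sl Structure locale des vari\'et\'es de Jacobi}, J. Math. Pures Appl. 70 (1991), 101--152.

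\bibitem[FM]{FM} P. Frejlich and D. Mart\'{\i}nez Torres, {\sl Dirac products and concurring Dirac structures}, arXiv:2412.16342.

\bibitem[IM]{IM} D. Iglesias and J. C. Marrero, {\sl Lie algebroid foliations and $\E$-Dirac structures}, arXiv:math/0106086.

\bibitem[IW]{IW} D. Iglesias Ponte and A. Wade, {\sl Integration of Dirac--Jacobi structures}, arXiv:math/0507538.

\bibitem[NP]{NP} J. M. Nunes da Costa and F. Petalidou, {\sl Twisted Jacobi manifolds, twisted Dirac--Jacobi structures and quasi-Jacobi bialgebroids}, arXiv:math/0606787.

\bibitem[Va]{Va} I. Vaisman, {\sl Dirac structures and generalized complex structures on $TM\times\reals^h$}, arXiv:math/0607216.

\bibitem[Vi]{Vi} L. Vitagliano, {\sl Dirac--Jacobi bundles}, arXiv:1502.05420.

\bibitem[W]{W} A. Wade, {\sl Conformal Dirac structures}, Lett. Math. Phys. 53 (2000), 331--348; arXiv:math/0101181.

\end{thebibliography}

\end{document}
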